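\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\from}{\colon\thinspace}
\newcommand{\fine}{\hat{0}}
\newcommand{\coarse}{\hat{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
\newcommand{\refcor}[1]{Corollary~\ref{Cor:#1}}
\newcommand{\refrem}[1]{Remark~\ref{Rem:#1}}
\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}

\title{State graphs, fibers, and the length of a state surface}
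\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Purcell showed that a state surface is a fiber exactly when the checkerboard surfaces of the planar pieces of its state graph are fibers. We extend this from fibering to an integer invariant, the length. The length is zero for fibers and at most one precisely for unique minimal genus Seifert surfaces; for a minimal genus surface of a nonfibered knot it exceeds the dimension of the Kakimizu complex by one. For every orientable state surface, we prove that the length is a sum over the planar pieces, that each summand counts the gaps in a chain of noncrossing partitions of the edges, and that it can be computed in polynomial time. We also show that a checkerboard surface is a fiber exactly when one explicit matrix is invertible and a second is nilpotent, which places fibering of state surfaces in $\mathsf{NC}^2$. For homogeneous states we obtain a closed formula, which gives the dimension of the Kakimizu complex of every alternating knot.
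\end{abstract}

\maketitle

\section{Introduction}

A Kauffman state of a link diagram determines a spanning surface for the link, its \emph{state surface}, together with a spine for that surface, its \emph{state graph}; see~\cite{Ozawa, FKP}. Checkerboard surfaces and the surfaces produced by Seifert's algorithm are examples. This paper concerns how much the graph knows about the position of the surface among all Seifert surfaces of the link.

The best understood question of this kind is whether the surface is a fiber. For homogeneous adequate states, this happens exactly when the reduced state graph is a tree, by Futer~\cite{Futer} and Futer, Kalfagianni, and Purcell~\cite{FKP}. Other classes were treated by Goda, Hirasawa, and Yamamoto~\cite{GHY} and by Gir\~ao, Nogueira, and Salgueiro~\cite{GNS}. For arbitrary states, Gir\~ao and Purcell~\cite[Theorem~2.5]{GP} cut the state graph into reduced planar pieces, and proved that the state surface is a fiber if and only if the checkerboard surface of every piece is. They tested each piece by Stallings folding~\cite{Stallings}, which takes almost linear time~\cite{Touikan}.

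Fibering is the first step on a longer scale. A fiber is the only minimal genus Seifert surface of its boundary, but other links may have many, and these form the Kakimizu complex~\cite{Kakimizu}. Gabai~\cite{Gabai:Murasugi} determined when a Murasugi sum has minimal genus, and Kobayashi~\cite{Kobayashi} determined when it is the unique such surface. For prime special alternating links the complex was described by Hirasawa and Sakuma~\cite{HS}, with a full proof by Banks~\cite{Banks}. Agol and Zhang~\cite{AZ} proved that for a knot all of its maximal simplices have the same dimension. We measure this scale by the \emph{length} $\ell(S)$ of a Seifert surface $S$: the largest number of non-product layers into which minimal genus surfaces can slice the complement of $S$, or $\infty$ if $S$ does not have minimal genus.

Our first main result, \refthm{Main}, determines the length of every orientable state surface from its state graph. The length is the sum of the lengths of the planar pieces; the case $\ell=0$ of this statement is the theorem of Gir\~ao and Purcell. The length of a piece is the number of gaps in any maximal chain of certain noncrossing partitions of its edges. There can be exponentially many partitions, but we find such a chain in polynomial time. In particular, one can decide in polynomial time whether a state surface is the unique minimal genus Seifert surface of its boundary, with no hypothesis on the diagram.

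The algorithm repeatedly solves a version of Calegari's linear program for stable commutator length in free groups~\cite{Calegari:Rational, Calegari:scl}, and rounds the solutions by Gabai's theorem on singular surfaces~\cite{Gabai:Foliations}. Deciding minimal genus alone is close to a direct combination of those two results. What we add is the chain of partitions, and the use of the program on intervals of partitions to find it.

Our second main result, \refthm{Matrix}, is about fibers only. It replaces the folding procedure by a closed condition: one matrix read from the graph must be invertible, and another must be nilpotent. Folds have to be found one after another, whereas this condition can be checked by circuits of polynomial size and depth $O(\log^2 n)$ for a diagram with $n$ crossings.

We finish with families in which the length can be seen by inspection. For a homogeneous state it is the number of pieces with more than two vertices that remain after splitting the graph along vertices and edges, \refthm{Homogeneous}. This extends the tree criterion, and it gives the dimension of the Kakimizu complex of any alternating knot, special or not.

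As in~\cite{GP}, the results are about a given surface. If that surface does not have minimal genus, we detect this, but we do not decide whether the link has some other surface as a fiber. See Baroni~\cite{Baroni} for the complexity of fibering of 3-manifolds.

\subsection{Organization}
\refsec{Prelim} contains the definitions and the statement of \refthm{Main}. Its three parts are proved in Sections~\ref{Sec:Murasugi}, \ref{Sec:Partitions}, and~\ref{Sec:Algorithm}. The matrix criterion is stated and proved in \refsec{Matrix}, and \refsec{Applications} treats homogeneous states and outerplanar graphs.

\section{Preliminaries and main results}\label{Sec:Prelim}

A \emph{Kauffman state} $\sigma$ selects the $A$- or $B$-resolution at every crossing of a diagram of a link $K$. Span the resulting circles by disjoint disks and insert a half-twisted band at each crossing. This gives the \emph{state surface} $S_\sigma$. The \emph{state graph} $G_\sigma$ has the disks as vertices and the bands as edges, labeled $A$ or $B$. We always assume that $G_\sigma$ is connected and bipartite. Equivalently, $S_\sigma$ is connected and orientable. We orient $K$ as its boundary.

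A \emph{labeled plane graph} is a connected graph $G\subset S^2$ whose edges are labeled $A$ or $B$, and whose vertices are signed so that every edge joins a $+$ to a $-$. A disk in $S^2$ for each vertex and a half-twisted band for each edge form its \emph{checkerboard surface} $S_G$. Decomposing $G_\sigma$ along its cut-vertices gives labeled plane graphs, with embeddings determined by $\sigma$~\cite[Lemma~2.2]{GP}. We may simplify them by the following moves.
\begin{enumerate}
\item[(a)] Decompose a graph along its cut-vertices.
\item[(b)] Delete one of two edges that have the same label and bound a bigon.
\item[(c)] Contract both edges at a vertex of degree two, if their labels differ and their other endpoints are distinct.
\item[(d)] If a circle in $S^2$ meets the graph exactly in a closed edge $e$, and has other edges on both sides, replace the graph by the two subgraphs lying in the closed disks that the circle bounds. We call this \emph{splitting along $e$}.
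\end{enumerate}
Any collection of graphs obtained in this way is a collection of \emph{planar pieces} of $G_\sigma$. The pieces used in~\cite{GP} are obtained without move (d).

Seifert surfaces are oriented and have no closed components, but need not be connected. A Seifert surface is \emph{taut} if it has the largest Euler characteristic among Seifert surfaces of its boundary. For a knot this means minimal genus.

Let $S$ be a connected Seifert surface for $K$, and let $M$ be the exterior of $K$ cut open along $S$. The boundary of $M$ consists of two copies $R_+$ and $R_-$ of $S$ and of annuli $K\times[0,1]$, where $K\times\{0\}=\partial R_+$. A \emph{cross-section} is a properly embedded oriented surface in $M$, without closed components, whose oriented boundary is $K\times\{t\}$ for some $t$. Thus cross-sections are the Seifert surfaces disjoint from $S$. Since $H_2(M)=0$, each cross-section separates $R_+$ from $R_-$. When $S$ is taut, a cross-section $R$ is called \emph{horizontal} if $\chi(R)=\chi(S)$.

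\begin{definition}
Let $S$ be taut. A \emph{layering} of $M$ is a sequence $R_+=R_0, R_1,\dots,R_k=R_-$ of disjoint surfaces, where $R_1,\dots,R_{k-1}$ are horizontal and $\partial R_i=K\times\{t_i\}$ with $t_0<\dots<t_k$. The region between $R_{i-1}$ and $R_i$ is a \emph{layer}; it may be disconnected. It is a \emph{product} if it is homeomorphic to $R_{i-1}\times[0,1]$ with ends $R_{i-1}$ and $R_i$.

The \emph{length} $\ell(S)$ is the largest number of non-product layers in a layering. This is finite by Kneser--Haken finiteness. If $S$ is not taut, set $\ell(S)=\infty$.
\end{definition}

The vertices of the \emph{Kakimizu complex} of a knot are the isotopy classes of taut Seifert surfaces in its exterior. A set of vertices spans a simplex when they have disjoint representatives. The following statement, proved in \refsec{Murasugi} from known results, explains what the length measures.

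\begin{proposition}\label{Prop:Meaning}
Let $S$ be a connected Seifert surface for $K$.
\begin{enumerate}
\item $\ell(S)=0$ if and only if $S$ is a fiber.
\item $\ell(S)\leq 1$ if and only if every taut Seifert surface for $K$ is isotopic to $S$ in the exterior of $K$.
\item If $K$ is a nonfibered knot and $S$ is taut, the Kakimizu complex of $K$ has dimension $\ell(S)-1$.
\end{enumerate}
\end{proposition}

We turn to the combinatorics. Let $G$ be a labeled plane graph, with edges directed from $+$ to $-$. As in~\cite[Definition~4.4]{GP}, assign an $A$-edge to the face on its left and a $B$-edge to the face on its right. We say that this face \emph{owns} the edge. The set $E_f$ of edges owned by a face $f$ is cyclically ordered around $f$.

\begin{definition}
A \emph{noncrossing partition} of $G$ is a partition $\pi$ of its edges into blocks such that
\begin{itemize}
\item each block lies in a single set $E_f$, and
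\item no $E_f$ contains edges $e_1,e_2,e_3,e_4$, in this cyclic order, with $e_1,e_3$ in one block and $e_2,e_4$ in another.
\end{itemize}
Write $|\pi|$ for the number of blocks, and $\pi\leq\tau$ if $\pi$ refines $\tau$. The least partition $\fine$ consists of single edges, and the greatest partition $\coarse$ consists of the nonempty sets $E_f$.

Let $G/\pi$ be the graph obtained by identifying the directed edges within each block. We call $\pi$ \emph{tight} if $\chi(G/\pi)=\chi(G)$. A \emph{gap} in a chain $\pi_0<\dots<\pi_k$ is an index $i$ with $|\pi_{i-1}|-|\pi_i|\geq 2$.
\end{definition}

From now on, all partitions are noncrossing unless we say otherwise.

\begin{theorem}\label{Thm:Main}
Let $S_\sigma$ be a connected oriented state surface of a link diagram.
\begin{enumerate}
\item If $G_1,\dots,G_m$ are planar pieces of $G_\sigma$, then
\[ \ell(S_\sigma)=\ell(S_{G_1})+\dots+\ell(S_{G_m}). \]
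\item Let $G$ be any labeled plane graph. If $\chi(G/\pi)>\chi(G)$ for some noncrossing partition $\pi$, then $\ell(S_G)=\infty$. Otherwise $\ell(S_G)$ is the number of gaps in any maximal chain of tight partitions of $G$.
\item There is a deterministic algorithm that computes $\ell(S_\sigma)$ in time polynomial in the number of crossings.
\end{enumerate}
\end{theorem}

Together with \refprop{Meaning}, this gives the following.

\begin{corollary}\label{Cor:Decide}
Given a diagram and a state as above, one can decide in polynomial time whether $S_\sigma$ is taut, whether it is the only taut Seifert surface of its boundary, and whether it is a fiber. If $S_\sigma$ is taut and its boundary is a knot, one can compute the dimension of the Kakimizu complex in polynomial time. \qed
\end{corollary}

\begin{example}
Let $G$ be a cycle with edges $e_1,\dots,e_4$ labeled $A,A,A,B$. One face owns $e_1,e_3,e_4$ and the other owns $e_2$. Merging $e_3$ with $e_4$, and then adding $e_1$, gives a chain of tight partitions with no gap. Indeed $S_G$ is a Hopf band.

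Now let $G$ be a cycle of eight $A$-edges. By \reflem{OneLabel} below, only $\fine$ and $\coarse$ are tight, so $\ell(S_G)=1$. Identifying opposite edges also preserves the Euler characteristic, but the blocks of that partition cross. So the noncrossing condition cannot be dropped.
\end{example}

\section{Murasugi sums and layerings}\label{Sec:Murasugi}

In this section we prove \refprop{Meaning} and the first part of \refthm{Main}.

Compressing a Seifert surface and discarding closed components raises its Euler characteristic. Hence horizontal surfaces are incompressible. The manifold $M$ is irreducible because $S$ is connected, and so every layer is irreducible. We use two standard facts about products.
\begin{enumerate}
\item[(P1)] Let $T$ be a compact oriented surface without closed components. An incompressible surface in $T\times[0,1]$ with no closed components and with boundary $\partial T\times\{t\}$ is isotopic to $T\times\{t\}$~\cite[Proposition~3.1]{Waldhausen}.
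\item[(P2)] A layer is a product if and only if the inclusion of its end $R_{i-1}$ is a homotopy equivalence~\cite[Theorem~10.2]{Hempel}.
\end{enumerate}
By (P1), the union of two consecutive layers is a product if and only if both are.

Call a layer \emph{prime} if every horizontal surface in it has a product on at least one side. Call a layering \emph{complete} if all its layers are prime. A layering with $\ell(S)$ non-product layers is complete, since a layer that is not prime can be divided into two non-products.

Recall that $S$ is a \emph{Murasugi sum} of $S_1$ and $S_2$ if a sphere divides $S^3$ into balls $B_1\supset S_1$ and $B_2\supset S_2$, with $S=S_1\cup S_2$ and with $S_1\cap S_2$ a polygon $D$ in the sphere. We need the following two theorems.

\begin{theorem}[Gabai~\cite{Gabai:Murasugi}]\label{Thm:Gabai}
A Murasugi sum of two Seifert surfaces is taut if and only if both summands are taut.
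\end{theorem}

\begin{theorem}[Agol--Zhang~\cite{AZ}]\label{Thm:AZ}
For a nontrivial knot in $S^3$, all maximal collections of pairwise disjoint, pairwise nonparallel taut Seifert surfaces have the same number of members.
\end{theorem}

The next lemma uses the dual surface of a Murasugi sum, a construction familiar from~\cite{Kobayashi, Sakuma}.

\begin{lemma}\label{Lem:Stack}
Let $S$ be a Murasugi sum of connected taut surfaces $S_1$ and $S_2$, with cut-open exteriors $M$, $M_1$, $M_2$. If $M_i$ has a complete layering with $k_i$ non-product layers, then $M$ has a complete layering with $k_1+k_2$ non-product layers.
\end{lemma}

\begin{proof}
The surface $S$ is taut by \refthm{Gabai}. Let $T_i$ be the closure of $S_i-D$, and let $D'$ be the disk complementary to $D$ in the summing sphere. Number the summands so that the positive side of $D$ faces $B_1$. Superscripts $\pm$ will denote the two copies of a part of $S$ after cutting.

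The disk $D'$ divides $S^3$ cut along $S$ into two parts. The part in $B_1$ is a copy of $S^3$ cut along $S_1$, with $D^+\cup T_1^+$ and $D'\cup T_1^-$ as the two copies of $S_1$. The part in $B_2$ is a copy of $S^3$ cut along $S_2$, with $D'\cup T_2^+$ and $D^-\cup T_2^-$ as the two copies of $S_2$. Push $T_1^-\cup D'\cup T_2^+$ into $M$. The result is a horizontal surface that divides $M$ into
\[ M_1\cup(T_2\times[0,1]) \quad\text{and}\quad M_2\cup(T_1\times[0,1]). \]
Each product $T_j\times[0,1]$ is attached to the boundary annuli along the rectangles $(T_j\cap D)\times[0,1]$. Extend the layerings of $M_1$ and $M_2$ by level surfaces of these products. This gives a layering of $M$.

Consider a layer $Y$ of $M_1$ and its extension $Y'=Y\cup(T_2\times[t,t'])$; the other case is the same. Cutting along the rectangles is a product decomposition, so $Y'$ is a product if and only if $Y$ is~\cite[Lemma~2.2]{Gabai:Fiber}.

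It remains to see that $Y'$ is prime. A horizontal surface $R\subset Y'$ meets the boundary of each rectangle in two points. Since $R$ is incompressible and $Y'$ is irreducible, we may isotope $R$ to meet each rectangle in a single level arc. These arcs cut $R$ into a cross-section $R^1\subset Y$ and a surface $R^2\subset T_2\times[t,t']$. We have $\chi(R^1)\leq\chi(S_1)$ by tautness, and $\chi(R^2)\leq\chi(T_2)$ by compression and (P1). As $\chi(R)=\chi(S)$, both are equalities. Thus $R^2$ is isotopic to a level, and $R^1$ has a product on one side in $Y$. Hence $R$ has a product on that side in $Y'$.
\end{proof}

\begin{lemma}\label{Lem:Count}
If $S$ is connected and taut, every complete layering of $M$ has exactly $\ell(S)$ non-product layers.
\end{lemma}

\begin{proof}
It suffices to show that all complete layerings have the same number $k$ of non-product layers. If $M$ is a product, then $k=0$ by (P1).

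Suppose $K$ is a knot and $M$ is not a product, so $k\geq 1$. Absorb the product layers into their neighbors and reglue $R_+$ to $R_-$. We obtain $k$ disjoint taut Seifert surfaces that cut the knot exterior into $k$ prime non-product regions. No two are parallel, by (P1). Any further disjoint taut surface lies in one region, and so is parallel to one of the $k$. The collection is therefore maximal, and \refthm{AZ} shows that $k$ does not depend on the layering.

If $K$ has several components, plumb Hopf bands along arcs joining different components until the boundary is a knot. A Hopf band is a fiber. So by \reflem{Stack}, every complete layering for $S$ gives a complete layering for the new surface with the same $k$. The case of knots now applies.
\end{proof}

\begin{proof}[Proof of \refprop{Meaning}]
By (P1), $\ell(S)=0$ exactly when $M$ is a product. This gives (1). Statement (3) follows from the proof of \reflem{Count}.

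For (2) we may assume $S$ is taut, so $K$ is not split. By (P1), $\ell(S)\leq1$ exactly when $M$ is prime. If $M$ is prime, every taut surface disjoint from $S$ is isotopic to $S$. Any two taut surfaces for $K$ are joined, up to isotopy, by a sequence of taut surfaces in which consecutive terms are disjoint~\cite[Theorem~A]{Kakimizu}; see also~\cite{PS}. So all of them are isotopic to $S$. Conversely, a horizontal surface that is isotopic to $S$ bounds a product with $S$, because the two are disjoint and incompressible~\cite[Section~5]{Waldhausen}, \cite[Proposition~4.8]{Sakuma}. So uniqueness implies that $M$ is prime.
\end{proof}

\begin{proof}[Proof of \refthm{Main}(1)]
By \refthm{Gabai} and Lemmas~\ref{Lem:Stack} and~\ref{Lem:Count}, length is additive under Murasugi sum, including the value $\infty$. Decomposition along cut-vertices is a Murasugi decomposition, move (b) removes a Hopf band summand, and move (c) is an isotopy~\cite[Lemmas~3.3, 3.5, and~2.4]{GP}.

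Move (d) is also a Murasugi decomposition. Let $\Sigma$ be a sphere that crosses $S^2$ perpendicularly along the splitting circle, and let $D$ be the union of the band of $e$ and its two vertex disks. Then $D$ is a half-twisted rectangle, tangent to $\Sigma$ in the middle and to $S^2$ at the ends. Turn the two ends a quarter turn about the circle, in opposite directions, so that $D$ comes to lie in $\Sigma$. Each half of a vertex disk stays on its own side of $\Sigma$ until it reaches $\Sigma$, so the other bands can be kept on their original sides. This exhibits the surface as a Murasugi sum along $D$ of the checkerboard surfaces of the two subgraphs.
\end{proof}

\begin{remark}\label{Rem:AZ}
We cite \refthm{AZ} from a preprint, and it is needed only to distinguish finite lengths greater than one from each other. If a complete layering has $k\leq1$ non-product layers, then $M$ is prime and $\ell(S)=k$. If $k\geq2$, then $\ell(S)\geq2$ by definition. So the first sentence of \refcor{Decide} does not depend on that theorem, and neither does \refsec{Matrix}.
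\end{remark}

\section{Partitions and cross-sections}\label{Sec:Partitions}

We now prove the second part of \refthm{Main}. The first step is that tautness can be tested inside $M$. This is the cut-and-paste argument of Scharlemann and Thompson~\cite{ST} and Kakimizu~\cite{Kakimizu}. We include it because our surfaces may be disconnected.

\begin{lemma}\label{Lem:Local}
A connected Seifert surface $S$ is taut if $\chi(R)\leq\chi(S)$ for every cross-section $R$.
\end{lemma}

\begin{proof}
The hypothesis implies that $S$ is incompressible. So $K$ is not split and its exterior $X$ is irreducible. Choose a taut surface $F$ transverse to $S$, with $\partial F\cap\partial S=\emptyset$ and with as few curves of intersection as possible. By an innermost disk argument, none of these curves bounds a disk in $F$ or $S$. If there are no curves, then $F$ is a cross-section and we are done.

Suppose $F\cap S\neq\emptyset$. The two surfaces are homologous in $H_2(X,\partial X)$. So there is a locally constant integer function on $X-(F\cup S)$ that rises by one across $F$ and falls by one across $S$, in the positive normal directions. Let $Z$ be the closure of the set where it is largest. The frontier of $Z$ consists of subsurfaces $F_0\subset F$ and $S_0\subset S$, and $Z$ occupies at most one quadrant at each intersection curve. If $S_0$ were empty, $F_0$ would contain a whole component of $F$. Then $Z$ would contain an annulus of $\partial X$ running from $\partial F$ to $\partial S$, a contradiction. So $S_0$ is nonempty, and it contains an intersection curve because $S$ is connected.

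Exchange $S_0$ and $F_0$ and discard closed components, none of which is a sphere. We get Seifert surfaces $S'\subset(S-S_0)\cup F_0$ and $F'\subset(F-F_0)\cup S_0$ with
\[ \chi(S')+\chi(F')\geq\chi(S)+\chi(F). \]
The surface $S'$ can be pushed off $S$ to the negative side, so $\chi(S')\leq\chi(S)$. Hence $F'$ is taut. After pushing $S_0$ to the positive side, $F'$ meets $S$ in fewer curves than $F$ does. This is a contradiction.
\end{proof}

\subsection{The surface of a partition}
Let $G$ be a labeled plane graph with $n\geq1$ edges, and let $S=S_G$. Then $M$ is the exterior of $G$ in $S^3$. It meets $S^2$ in one disk $D_f$ for each face $f$, and these disks cut it into two balls $H_+$ and $H_-$. The surface $R_+$ is a regular neighborhood in $\partial M$ of a copy of $G$. In this copy the vertices of sign $\pm$ lie on $\partial H_\pm$, and each edge crosses the boundaries of the disks once, at the face that owns it~\cite[Lemma~4.3]{GP}. This is a local statement about one band, so it also holds when $G$ has cut-vertices.

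Take $K\times[0,1]$ to be a thin collar around $R_+$. Fix $t\in(0,1)$. Then $R_+\cup(K\times[0,t])$ meets $\partial D_f$ in one arc $\alpha_e$ for each $e\in E_f$. The curves $K\times\{t\}$ cross $\partial D_f$ at the ends of these arcs, alternately upward and downward.

Given a partition $\pi$, choose disjoint disks $P_\beta\subset\bigcup D_f$, one for each block $\beta$, such that $P_\beta$ meets $\bigcup\partial D_f$ exactly in the arcs $\alpha_e$ with $e\in\beta$. This is possible because $\pi$ is noncrossing. The other sides of the disks $P_\beta$ are the \emph{chords} of $\pi$; there are $n$ of them. Conversely, every system of disjoint arcs in the disks $D_f$ that pairs up the ends of the $\alpha_e$ is the chord system of a unique partition.

The chords and the arcs of $K\times\{t\}$ form disjoint circles on the spheres $\partial H_+$ and $\partial H_-$. Span these circles by disjoint disks in the two balls, and let $R_\pi$ be the union of the disks. Each chord joins an upward crossing to a downward one, so the orientation of $K$ extends over $R_\pi$. Thus $R_\pi$ is a cross-section. If there are $c(\pi)$ circles in all, then $\chi(R_\pi)=c(\pi)-n$.

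\begin{lemma}\label{Lem:Euler}
For every partition, $\chi(R_\pi)-\chi(S)=2\bigl(\chi(G/\pi)-\chi(G)\bigr)$.
\end{lemma}

\begin{proof}
Write $v_\pm$ for the number of vertices of each sign, and $v=v_++v_-$. The circles on $\partial H_\pm$ bound a planar surface made of $v_\pm(G)$ vertex disks and the $|\pi|$ disks $P_\beta$, glued along the $n$ arcs $\alpha_e$. Its components correspond to the vertices of $G/\pi$ of sign $\pm$. A planar surface with $p$ components and Euler characteristic $x$ has $2p-x$ boundary circles. Adding the two counts gives
\[ c(\pi)=2v(G/\pi)-v(G)-2|\pi|+2n. \]
So $c(\pi)-n=2\chi(G/\pi)-\chi(G)$, and $\chi(G)=\chi(S)$.
\end{proof}

For a chain of partitions, take increasing values of $t$ and nested disks $P_\beta$. The corresponding surfaces can then be made disjoint. For $\pi\leq\tau$, let $Y(\pi,\tau)$ be the region between $R_\pi$ and $R_\tau$, with $t<t'$ the two parameter values. It meets the disks $D_f$ in disks, which we call \emph{cells}. The sides of a cell are chords of $\pi$ and of $\tau$ in alternation, separated by arcs in $K\times[t,t']$. The disks of $\tau$ are obtained from those of $\pi$ by attaching the cells along $n$ chords, so
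\begin{equation}\label{Eqn:Cells}
\text{the number of cells is } n-(|\pi|-|\tau|).
\end{equation}
The cells cut $Y(\pi,\tau)$ into balls. Thus $Y(\pi,\tau)$ is a union of handlebodies, and $Y(\pi,\pi)$ is a product.

\begin{lemma}\label{Lem:Normal}
Every incompressible cross-section in $M$ is isotopic to some $R_\rho$. Every cross-section that lies in $Y(\pi,\tau)$ and is incompressible there is isotopic in $Y(\pi,\tau)$ to some $R_\rho$ with $\pi\leq\rho\leq\tau$.
\end{lemma}

\begin{proof}
Let $R$ be the cross-section. By incompressibility and irreducibility, we may remove all closed curves of intersection with the disks $D_f$, or with the cells in the second case. The arcs of intersection are the chords of a partition $\rho$. In the second case they lie in the cells, so $\pi\leq\rho\leq\tau$.

The chords cut $R$ into pieces that lie in balls. Suppose a piece is not a disk. Then it compresses in its ball, along a curve that bounds a disk in $R$. That disk contains no chord, since chords end on $\partial R$. So it lies in the piece, a contradiction. Hence all pieces are disks, and $R$ is isotopic to $R_\rho$.
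\end{proof}

\subsection{Gaps and products}

\begin{lemma}\label{Lem:Gap}
Suppose $S$ is taut, and $\pi<\tau$ are tight partitions with no tight partition strictly between them. Then $Y=Y(\pi,\tau)$ is a prime layer. It is a product if and only if $|\pi|-|\tau|=1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{Lem:Euler} and~\ref{Lem:Normal}, a horizontal surface in $Y$ is isotopic to $R_\rho$ with $\rho=\pi$ or $\rho=\tau$. So $Y$ is prime.

Let $\Gamma$ be the graph dual to the chords in $R_\pi$, and $\Gamma_Y$ the graph dual to the cells in $Y$. Direct the edges of both from $H_+$ to $H_-$. The graphs are homotopy equivalent to $R_\pi$ and $Y$, and the inclusion corresponds to the map $\iota\from\Gamma\to\Gamma_Y$ that sends a chord to its cell.

Each ball of $Y$ meets $\partial H_\pm$ in a connected union of cells and strips of $K\times[t,t']$. Each strip runs along a circle of $\pi$, and that circle has a chord in the cell at either end of the strip. It follows that $\Gamma_Y$ is exactly the quotient of $\Gamma$ obtained by identifying edges whose chords lie in the same cell. Also
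\[ \chi(\Gamma_Y)=\tfrac12\chi(\partial Y)=\tfrac12\bigl(\chi(R_\pi)+\chi(R_\tau)\bigr)=\chi(\Gamma). \]

If $|\pi|-|\tau|=1$, then by~\eqref{Eqn:Cells} the map $\iota$ identifies just one pair of edges. It preserves the Euler characteristic, so these edges have exactly one endpoint in common. Such a fold is a homotopy equivalence, and $Y$ is a product by (P2).

Conversely, suppose $Y$ is a product. Then $\iota$ is a homotopy equivalence, and it is not injective by~\eqref{Eqn:Cells}. A locally injective homotopy equivalence of graphs is injective, since adding trees extends it to a covering of degree one. So two edges with a common endpoint have the same image. In other words, two chords of $\pi$ lie in one cell and on one circle.

Different chords of a disk $P_\beta$ face different components of $D_f-P_\beta$. Hence our two chords belong to different blocks. Join their disks by a band inside the cell. This gives a noncrossing partition $\rho$ with $\pi<\rho\leq\tau$ and $|\rho|=|\pi|-1$. The two blocks have a common endpoint in $G/\pi$, because their chords lie on one circle. Therefore $\chi(G/\rho)\geq\chi(G/\pi)$. Since $S$ is taut, \reflem{Euler} shows that $\rho$ is tight. So $\rho=\tau$.
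\end{proof}

\begin{proof}[Proof of \refthm{Main}(2)]
If $G$ has no edges, $S_G$ is a disk and the statement is clear. Otherwise, Lemmas~\ref{Lem:Local}, \ref{Lem:Euler}, and~\ref{Lem:Normal} show that $S_G$ is taut if and only if $\chi(G/\pi)\leq\chi(G)$ for all $\pi$.

Suppose this holds. Copies of $R_+$ and $R_-$ pushed into $M$ are incompressible cross-sections, and their chords are those of $\fine$ and $\coarse$. So $\fine$ and $\coarse$ are tight, and their surfaces are parallel to $R_+$ and $R_-$. A maximal chain of tight partitions therefore runs from $\fine$ to $\coarse$, and its surfaces form a layering whose first and last layers are products. By \reflem{Gap}, this layering is complete and its non-product layers correspond to the gaps. Now apply \reflem{Count}.
\end{proof}

\section{Computing the length}\label{Sec:Algorithm}

Keep the notation of \refsec{Partitions}. For partitions $\pi\leq\tau$, set
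\[ \mu(\pi,\tau)=\max\{\chi(R_\rho) : \pi\leq\rho\leq\tau\}. \]
We will compute this number by a linear program in which chords are allowed to cross and to have fractional weights. The following theorem~\cite[Corollary~6.18]{Gabai:Foliations} will show that the relaxation does not change the maximum.

\begin{theorem}[Gabai]\label{Thm:Singular}
Let $Z$ be a compact oriented 3-manifold, and let $x$ be the Thurston norm on $H_2(Z)$. Suppose a closed oriented surface $F$ without sphere components maps to $Z$ and represents $Nz$, where $z\in H_2(Z)$ and $N\geq1$. Then $-\chi(F)\geq Nx(z)$.
\end{theorem}

We need a version with prescribed boundary. The device of doubling along annuli is taken from Calegari~\cite[Section~4.1]{Calegari:scl}.

\begin{lemma}\label{Lem:Round}
Let $Y$ be a disjoint union of handlebodies, and let $\gamma\subset\partial Y$ be a closed oriented 1-manifold. Suppose a compact oriented surface $F$ without closed components maps to $Y$, and that $\partial F\to\gamma$ is an orientation-preserving $N$-fold covering. Then $\gamma$ bounds an embedded oriented surface $R\subset Y$, without closed components, such that $\chi(R)\geq\chi(F)/N$.
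\end{lemma}

\begin{proof}
First assume that no component of $\gamma$ is null-homotopic in $Y$. Free groups have no torsion, so $F$ has no disk components. Let $Z$ be the double of $Y$ along an annular neighborhood $\nu$ of $\gamma$. The annuli are incompressible, so $Z$ is irreducible.

Since $N[\gamma]=0$ in the torsion-free group $H_1(Y)$, we have $[\gamma]=0$ there. As $H_2(Y)=0$, the Mayer--Vietoris sequence gives a unique $z\in H_2(Z)$ that maps to $[\gamma]\in H_1(\nu)$. The double of $F$ represents $Nz$. By \refthm{Singular}, $z$ is represented by an embedded incompressible surface $\Sigma$, without spheres, such that $\chi(\Sigma)\geq2\chi(F)/N$.

Isotope $\Sigma$ to meet $\nu$ in essential circles. Their signed count on each annulus is one. If an annulus contains more than one circle, two adjacent circles have opposite orientations. Cut $\Sigma$ along them, and glue in two copies of the annulus between them, one on each side of $\nu$. This preserves $\chi(\Sigma)$. It creates no sphere, because the core of the annulus is not null-homotopic in $Z$. Eventually $\Sigma\cap\nu=\gamma$. Discard the components of $\Sigma$ that miss $\nu$; this does not lower the Euler characteristic. One of the two halves of $\Sigma$ is now the required surface.

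In general, write $\gamma=\gamma_0\cup\gamma_1$, where $\gamma_0$ consists of the $k$ null-homotopic components. Cap the boundary circles of $F$ over $\gamma_0$ by disks and discard closed components, to obtain a surface $F_1$ mapping to $Y$. At most $Nk$ components are discarded, and each had Euler characteristic at most one before capping. So $\chi(F_1)\geq\chi(F)-Nk$. Apply the first case to $F_1$ and $\gamma_1$, and compress the resulting surface as far as possible. By Dehn's lemma, $\gamma_0$ bounds $k$ disjoint disks, and the incompressible surface can be isotoped off them. Let $R$ be its union with these disks.
\end{proof}

\begin{proposition}\label{Prop:LP}
The number $\mu(\pi,\tau)$ can be computed in time polynomial in $n$.
\end{proposition}

\begin{proof}
Let $Y=Y(\pi,\tau)$, and let $\gamma=K\times\{s\}$ with $t<s<t'$. The cells cut $\gamma$ at $2n$ points into $n$ arcs on $\partial H_+$ and $n$ arcs on $\partial H_-$. A \emph{pair} consists of an upward and a downward point in the same cell.

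Define directed graphs $\Lambda_+$ and $\Lambda_-$ as follows. The vertices of $\Lambda_\pm$ are the arcs of $\gamma$ on $\partial H_\pm$. Every pair $p$ gives one edge in each graph, from the arc that ends at a point of $p$ to the arc that begins at the other point.

The linear program has a variable $w_p\geq0$ for each pair $p$, and a variable $z^a_p\geq0$ for each pair $p$ and each arc $a$. The constraints are these.
\begin{itemize}
\item For each of the $2n$ points, the weights $w_p$ of the pairs containing it sum to one.
\item For each arc $a$, the vector $z^a$ is a circulation in the graph containing $a$. That is, inflow equals outflow at every vertex.
\item $\sum_{a\in\Lambda_+}z^a=w=\sum_{a\in\Lambda_-}z^a$.
\end{itemize}
Let $\lambda$ be the maximum of
\[ \sum_a\ (\text{outflow of $z^a$ at the vertex $a$}). \]
There are $O(n^3)$ variables and the coefficients are bounded integers. So $\lambda$ can be computed in polynomial time~\cite{Khachiyan}. We claim that $\mu(\pi,\tau)=\lambda-n$.

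If $\pi\leq\rho\leq\tau$, let $w$ be the indicator vector of the chords of $\rho$. The circles of $\rho$ are disjoint simple cycles in $\Lambda_+$ and $\Lambda_-$. Choose one vertex $a$ on each cycle, let $z^a$ be the indicator vector of that cycle, and set the remaining $z^a$ equal to zero. This is a feasible point of value $c(\rho)$. Hence $\lambda-n\geq\mu(\pi,\tau)$.

Conversely, take a rational optimal point and a common denominator $N$. Decompose every $Nz^a$ into simple directed cycles. Each of them leaves $a$ at most once, so we obtain at least $N\lambda$ cycles in all. In each graph they use the edge $p$ exactly $Nw_p$ times, and each vertex exactly $N$ times.

For each cycle take a polygon whose sides correspond alternately to its vertices and edges. For each $p$, glue the $Nw_p$ sides coming from $\Lambda_+$ to the $Nw_p$ sides coming from $\Lambda_-$, in any order, matching the two points of $p$. The two graphs traverse $p$ in opposite directions. So the result is an oriented surface $F$, whose boundary covers $\gamma$ with degree $N$. We have made $Nn$ gluings, so $\chi(F)\geq N(\lambda-n)$.

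Map each glued side to an arc in its cell. The boundary of each polygon then maps into one of the balls into which the cells cut $Y$. Hence the map extends to $F\to Y$. \reflem{Round} gives a cross-section $R\subset Y$ with $\chi(R)\geq\lambda-n$. Compress it in $Y$ and apply \reflem{Normal}. This shows $\mu(\pi,\tau)\geq\lambda-n$.
\end{proof}

\begin{proof}[Proof of \refthm{Main}(3)]
Decompose $G_\sigma$ along its cut-vertices. By part (1), it suffices to treat one labeled plane graph $G$, with $n$ edges. If $\mu(\fine,\coarse)>\chi(G)$, return $\infty$. Otherwise we must find a maximal chain of tight partitions.

The poset of noncrossing partitions is graded by the number of blocks~\cite{Kreweras}. Write $\pi\lessdot\pi'$ if $\pi'$ is obtained from $\pi$ by merging two blocks. Each partition has $O(n^2)$ neighbors above it. It also has $O(n^2)$ neighbors below it, since a block can only be divided into two cyclic intervals.

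We can find a partition that attains $\mu(\pi,\tau)$ as follows. If $\pi$ attains it, stop. If not, some $\pi'$ with $\pi\lessdot\pi'\leq\tau$ has $\mu(\pi',\tau)=\mu(\pi,\tau)$. Find one by \refprop{LP}, replace $\pi$ by $\pi'$, and repeat. This takes at most $n$ rounds.

Now let $\pi<\tau$ be tight. There is a tight partition strictly between them if and only if
\[ \mu(\pi',\tau')=\chi(G) \quad\text{for some}\quad \pi\lessdot\pi'\leq\tau'\lessdot\tau. \]
This can be tested with $O(n^4)$ linear programs. When the test succeeds, the previous paragraph finds such a partition.

Start from $\fine$ and $\coarse$, and insert tight partitions between consecutive terms for as long as possible. After at most $n$ insertions the chain is maximal. By part (2), the number of its gaps is $\ell(S_G)$.
\end{proof}

\section{A matrix criterion for fibering}\label{Sec:Matrix}

Let $G$ be a labeled plane graph with at least one edge. Let $\Theta$ be the graph with two vertices, $+$ and $-$, joined by one edge for each face of $G$. It is dual to the disks $D_f$, so it is a spine of $M$. The inclusion of $R_+$ in $M$ corresponds to the map $G\to\Theta$ that sends each edge to its owner. By Stallings' fibering criterion, $S_G$ is a fiber if and only if this map is a homotopy equivalence~\cite[Theorem~4.2]{GP}. In particular, if $S_G$ is a fiber then every face owns an edge. Assume that every face does.

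Let $U_f\subset\QQ^{E_f}$ be the space of vectors with coordinate sum zero, and put $U=\bigoplus_f U_f$. Let $W_\pm$ be the space of rational combinations of vertices of sign $\pm$ with coefficient sum zero. Sending an edge to its two endpoints defines a linear map
\[ J=(\partial_+,\partial_-)\from U\to W_+\oplus W_-. \]
By Euler's formula, both sides have dimension $v(G)-2$. The kernel of $J$ is the kernel of $H_1(G;\QQ)\to H_1(\Theta;\QQ)$. So $J$ is invertible exactly when the Seifert matrix of $S_G$ is nonsingular.

When $J$ is invertible, let $P\from U\to U$ correspond under $J$ to the projection onto $W_+$. Let $Q_f\from U\to U$ be the projection onto $U_f$. Define
\[ C_f=PQ_f-Q_fP, \qquad T=\sum_f C_f\otimes C_f. \]

\begin{theorem}\label{Thm:Matrix}
The surface $S_G$ is a fiber if and only if every face owns an edge, $J$ is invertible, and $T$ is nilpotent.
\end{theorem}

This plays the role, for arbitrary graphs, of the determinant test that Gir\~ao and Purcell found for 2-bridge diagrams~\cite[Lemma~5.6]{GP}. It is in the spirit of Birman's Jacobian criterion for automorphisms of free groups~\cite{Birman}, but the matrices are rational rather than over a group ring.

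\begin{proof}
Choose a basis of $U$. Then $T$ acts on square matrices by $X\mapsto\sum_f C_fXC_f^{\top}$. Its $k$-th power is $X\mapsto\sum CXC^{\top}$, where $C$ runs over all products $C_{f_1}\cdots C_{f_k}$. Take $X$ to be the identity and compute the trace. We see that $T$ is nilpotent if and only if
\begin{equation}\label{Eqn:Nil}
\text{all sufficiently long products of the $C_f$ vanish.}
\end{equation}

The definitions of $J$, $P$, and $Q_f$ make sense for any connected graph $\Gamma$ with a surjective graph map to $\Theta$. We show, by induction on the number of edges, that $\Gamma\to\Theta$ is a homotopy equivalence if and only if $J$ is invertible and~\eqref{Eqn:Nil} holds. If $U=0$, both conditions say that $\Gamma\to\Theta$ is an isomorphism. So assume $U\neq0$.

We claim that either condition gives two edges $e,e'$ with the same image and exactly one common endpoint. If $\Gamma\to\Theta$ is a homotopy equivalence, then it is not locally injective, as in the proof of \reflem{Gap}. So two edges with the same image share an endpoint. They cannot share both, because the map is injective on $\pi_1$.

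Suppose instead that $J$ is invertible and~\eqref{Eqn:Nil} holds. Then $L=\bigcap_f\ker C_f$ is nonzero. For $u\in L$ we have $PQ_fu=Q_fPu$ for all $f$, and therefore
\[ C_fPu=P^2Q_fu-PQ_fu=0, \qquad C_fQ_gu=PQ_fQ_gu-Q_fQ_gPu=0. \]
The last equality uses that $Q_fQ_g$ is either $0$ or $Q_g$. Thus $P$ and all the $Q_f$ preserve $L$, and they restrict to commuting projections on it. Let $u\in L$ be a common eigenvector. Since the $Q_f$ sum to the identity, $u$ lies in a single $U_f$. Since $Pu$ is $0$ or $u$, one of $\partial_+u$ and $\partial_-u$ is zero. So two edges over $f$ share an endpoint. They cannot share both, because $J$ is injective. This proves the claim.

Let $\Gamma'$ be obtained by folding $e$ and $e'$ together. Then $\Gamma\to\Gamma'$ is a homotopy equivalence. Put $u=e-e'$. The spaces for $\Gamma'$ are the quotients of $U$ and $W_+\oplus W_-$ by the lines spanned by $u$ and $Ju\neq0$. Hence $J$ is invertible if and only if the corresponding map $J'$ is. In that case $u$ is an eigenvector of $P$ and of every $Q_f$, and the operators for $\Gamma'$ are the induced operators on $U/\QQ u$. Every $C_f$ annihilates $u$. So~\eqref{Eqn:Nil} holds for $\Gamma$ if and only if it holds for $\Gamma'$. Both conditions are thus unchanged by the fold, and the induction is complete.
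\end{proof}

\begin{corollary}\label{Cor:NC}
Deciding whether a state surface is a fiber is in $\mathsf{NC}^2$.
\end{corollary}

\begin{proof}
By~\cite[Proposition~3.4]{GP}, we may decompose along cut-vertices and test all the pieces in parallel. Finding the state circles, the vertex signs, the pieces, and their faces reduces to connectivity in graphs. After clearing the denominator $\det J$, \refthm{Matrix} requires only determinants, adjugates, and characteristic polynomials of integer matrices of polynomial size. All these problems are in $\mathsf{NC}^2$~\cite{Berkowitz, Cook}.
\end{proof}

\section{Applications}\label{Sec:Applications}

We end by computing the length for two families of state graphs.

\subsection{Homogeneous states}
A state is \emph{homogeneous} if the same resolution is used throughout each complementary region of the state circles. In that case each planar piece carries only one label.

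\begin{lemma}\label{Lem:OneLabel}
Let $G$ be a labeled plane graph whose edges all have the same label. Suppose $G$ has no cut-vertex and does not split along any edge. If $v(G)\leq2$, then $\ell(S_G)=0$. If $v(G)>2$, then $\fine$ and $\coarse$ are the only tight partitions, and $\ell(S_G)=1$.
\end{lemma}

\begin{proof}
Since the labels agree, every face owns every second edge of its boundary. If $v(G)\leq2$, there is only one partition, and $\ell(S_G)=0$. Suppose $v(G)>2$. Then $v(G)\geq4$, and the faces are bounded by simple cycles.

Let $\pi\neq\fine$. Call a block \emph{large} if it has at least two edges. Suppose there are $m$ large blocks, with $k$ edges in total. List the edges of a large block as $e_1,\dots,e_r$, going around the face in their common direction, where $e_i$ runs from $x_i$ to $y_i$. The vertices $x_1,y_1,\dots,x_r,y_r$ are distinct and occur in this cyclic order.

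For each large block, place a new vertex in its face and join it to these $2r$ vertices. As $\pi$ is noncrossing, the new edges can be drawn without crossings. Let $\Gamma_+$ be the plane graph formed by the edges to the $x_i$, and $\Gamma_-$ the one formed by the edges to the $y_i$. Passing from $G$ to $G/\pi$ removes $k-m$ edges, and $k-m-b_1(\Gamma_\pm)$ vertices of sign $\pm$. So
\[ \chi(G/\pi)-\chi(G)=b_1(\Gamma_+)+b_1(\Gamma_-)-(k-m). \]

Form $\Gamma'$ from $\Gamma_-$ by identifying vertices of sign $-$ that lie in the same complementary region of $\Gamma_+$. At a new vertex, each edge of $\Gamma_+$ has an edge of $\Gamma_-$ on either side. Hence each of the $b_1(\Gamma_+)+1$ regions gives a vertex of $\Gamma'$, and $\Gamma'$ is connected. It follows that $b_1(\Gamma')=k-m-b_1(\Gamma_+)$, and so
\[ \chi(G/\pi)-\chi(G)=b_1(\Gamma_-)-b_1(\Gamma'). \]
The graphs $\Gamma_-$ and $\Gamma'$ have the same edges, and every 1-cycle of $\Gamma_-$ is a 1-cycle of $\Gamma'$. Thus $\chi(G/\pi)\leq\chi(G)$, with equality only if they have the same 1-cycles.

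Suppose $\pi$ is tight, and fix a vertex $x$ of sign $+$ in $\Gamma_+$. For each large block in which $x$ occurs, say as $x_i$, take the two-edge path in $\Gamma_-$ from $y_{i-1}$ to $y_i$. In $\Gamma'$ these paths join up to form a closed path around $x$. So their sum is also a 1-cycle in $\Gamma_-$. Consequently the starting vertex of each path is the final vertex of one of them. This means that, for every large block and every $i$, the vertices $x_i$ and $y_{i-1}$ are joined in $G$ by an edge $e$ that lies in a large block.

Both ends of $e$ lie on the face $f$ of the given block. If $e$ were not on $\partial f$, then $e$ and an arc across $f$ would form a circle splitting $G$ along $e$. So $e$ lies on $\partial f$, between $e_{i-1}$ and $e_i$. Hence the block is all of $E_f$, and every other edge of $\partial f$ lies in a large block.

Let $\mathcal F$ be the set of faces that contain a large block. Consider the edges that lie on a face of $\mathcal F$ without being owned by that face. We have shown that they are all owned by faces of $\mathcal F$. They are as numerous as the edges owned by faces of $\mathcal F$, since each face owns half its boundary. So the two sets of edges coincide. Therefore $\mathcal F$ is closed under adjacency, and $\pi=\coarse$.

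Finally, $|\fine|-|\coarse|=v(G)-2\geq2$ by Euler's formula. So the only maximal chain has one gap.
\end{proof}

Combining this lemma with \refthm{Main}(1) gives a formula.

\begin{theorem}\label{Thm:Homogeneous}
Let $S_\sigma$ be a connected oriented state surface of a homogeneous state. Decompose $G_\sigma$ along cut-vertices and split along edges for as long as possible. Then $\ell(S_\sigma)$ is the number of resulting pieces that have more than two vertices. \qed
\end{theorem}

There are no such pieces exactly when $G_\sigma$ becomes a tree after multiple edges are merged. So the case $\ell=0$ is the criterion of~\cite{Futer, FKP}. The Seifert state of an alternating or positive diagram is homogeneous~\cite{Cromwell}, and \refprop{Meaning} gives the next statement. For prime special alternating links, the dimension was already known~\cite{HS, Banks}.

\begin{corollary}
Let $K$ be a knot with an alternating or positive diagram. Decompose its Seifert graph as in \refthm{Homogeneous}, and let $d$ be the number of pieces with more than two vertices. Then the Kakimizu complex of $K$ has dimension $\max(d-1,0)$. \qed
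\end{corollary}

For example, the Seifert graph of the pretzel diagram $(3,1,3)$ of the knot $7_4$ splits along its middle edge into two cycles of length four. So its Kakimizu complex has dimension one.

\subsection{Outerplanar graphs and two-bridge links}
For a face $f$, let $d_f$ be the number of $A$-edges on $\partial f$ minus the number of $B$-edges.

\begin{corollary}
Let $G$ be a labeled plane graph without cut-vertices, all of whose vertices lie on one face $f_0$. If $d_f=0$ for some $f\neq f_0$, then $S_G$ is not taut. Otherwise $\ell(S_G)$ is the number of faces $f\neq f_0$ with $|d_f|\geq4$. In particular, $S_G$ is a fiber if and only if $d_f=\pm2$ for all $f\neq f_0$.
\end{corollary}

\begin{proof}
We may assume $G$ has at least two edges. It splits along every edge that is not on $\partial f_0$, and the resulting pieces are the cycles $\partial f$ with $f\neq f_0$. If $d_f\neq0$, move (c) reduces $\partial f$ to a cycle of $|d_f|$ edges with one label, and \reflem{OneLabel} applies. If $d_f=0$, the move reduces $\partial f$ to a bigon with labels $A$ and $B$. One face of this bigon owns both edges, and identifying them raises the Euler characteristic. The result follows from \refthm{Main}.
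\end{proof}

The reduced state graphs of the 2-bridge diagrams in~\cite[Section~5]{GP} are of this form. So the last statement of the corollary contains their classification of fibered 2-bridge checkerboard surfaces, and the rest determines the length of those that are not fibers.

\begin{thebibliography}{99}

\bibitem{AZ} I.~Agol and Y.~Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem{Banks} J.~E. Banks, \emph{Minimal genus Seifert surfaces for alternating links}, arXiv:1106.3180.

\bibitem{Baroni} F.~Baroni, \emph{Fibredness of 3-manifolds is in NP}, arXiv:2606.23284.

\bibitem{Berkowitz} S.~J. Berkowitz, \emph{On computing the determinant in small parallel time using a small number of processors}, Inform. Process. Lett. \textbf{18} (1984), 147--150.

\bibitem{Birman} J.~S. Birman, \emph{An inverse function theorem for free groups}, Proc. Amer. Math. Soc. \textbf{41} (1973), 634--638.

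\bibitem{Calegari:Rational} D.~Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. \textbf{22} (2009), 941--961.

\bibitem{Calegari:scl} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{Cook} S.~A. Cook, \emph{A taxonomy of problems with fast parallel algorithms}, Inform. and Control \textbf{64} (1985), 2--22.

\bibitem{Cromwell} P.~R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989), 535--552.

\bibitem{Futer} D.~Futer, \emph{Fiber detection for state surfaces}, Algebr. Geom. Topol. \textbf{13} (2013), 2799--2807.

\bibitem{FKP} D.~Futer, E.~Kalfagianni, and J.~Purcell, \emph{Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math. 2069, Springer, 2013.

\bibitem{Gabai:Foliations} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

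\bibitem{Gabai:Murasugi} D.~Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. \textbf{20} (1983), 131--143.

\bibitem{Gabai:Fiber} D.~Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem{GNS} D.~Gir\~ao, J.~Nogueira, and A.~Salgueiro, \emph{Fiber surfaces from alternating states}, Algebr. Geom. Topol. \textbf{15} (2015), 2803--2815.

\bibitem{GP} D.~Gir\~ao and J.~Purcell, \emph{State graphs and fibered state surfaces}, arXiv:1902.01524.

\bibitem{GHY} H.~Goda, M.~Hirasawa, and R.~Yamamoto, \emph{Almost alternating diagrams and fibered links in $S^3$}, Proc. London Math. Soc. (3) \textbf{83} (2001), 472--492.

\bibitem{Hempel} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HS} M.~Hirasawa and M.~Sakuma, \emph{Minimal genus Seifert surfaces for alternating links}, KNOTS '96 (Tokyo), World Scientific, 1997, 383--394.

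\bibitem{Kakimizu} O.~Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{Khachiyan} L.~G. Khachiyan, \emph{A polynomial algorithm in linear programming}, Dokl. Akad. Nauk SSSR \textbf{244} (1979), 1093--1096.

\bibitem{Kobayashi} T.~Kobayashi, \emph{Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl. \textbf{33} (1989), 265--279.

\bibitem{Kreweras} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{Ozawa} M.~Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\bibitem{PS} P.~Przytycki and J.~Schultens, \emph{Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1489--1508.

\bibitem{Sakuma} M.~Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. \textbf{31} (1994), 861--905.

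\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

\bibitem{Stallings} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{Touikan} N.~W.~M. Touikan, \emph{A fast algorithm for Stallings' folding process}, Internat. J. Algebra Comput. \textbf{16} (2006), 1031--1045.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
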